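\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\calo}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\lam}{\lambda}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ex}{ex}
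\DeclareMathOperator{\odd}{odd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[The smallest genuine automorphic representations]{The smallest genuine automorphic representations, theta representations, and Arthur parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F30, 22E50, 22E55}
\keywords{Brylinski--Deligne cover, theta representation, nilpotent orbit, Arthur parameter}

\begin{document}

\begin{abstract}
We show that theta representations are characterized by their Fourier coefficients. On an $n$-fold cover of a split classical group of large rank, $n\geq 3$, a genuine discrete automorphic representation whose maximal nilpotent orbit is at most the theta orbit is a theta representation at every tame unramified place. For symplectic groups, these are the only discrete representations of least Gelfand--Kirillov dimension.

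For symplectic groups we also treat orbits near the theta orbit. The partition then determines a long block of the Satake parameter, the same at all tame unramified places, as an Arthur parameterization requires. All of this rests on a sharp inequality for maximal orbits, valid on the standard covers of every split simple simply connected group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field containing the $n$-th roots of unity. Let $G$ be a split, simple, simply connected group over $K$, and let $\overline G_\A$ be its $n$-fold Brylinski--Deligne cover \cite{BD}. One hopes to describe the genuine discrete spectrum of $\overline G_\A$ by parameters of the kind introduced by Arthur \cite{A}. The larger the Arthur $\SL_2$ of a representation, the fewer Fourier coefficients it should have. At the extreme lies the theta representation $\Theta$, which plays the part of the trivial representation.

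For the $4$-fold cover of $\Sp_{2r}$, Leslie \cite{L} proved that the maximal nilpotent orbit of $\Theta$ is $(2^r)$, and used $\Theta$ as the kernel of a lifting. He conjectured an Arthur parameterization for this cover, under which the lifting adds a block $S_{2k}$ to a parameter. Friedberg and Ginzburg \cite{FG} built liftings for other covers. The wavefront set $\calo_\Theta$ of a local theta representation was predicted by Gao and Tsai \cite{GT}, and computed at almost all places by Karasiewicz, Okada and Wang \cite{KOW}. Upper bounds for the wavefront sets of other local representations are studied in \cite{GLLS,GW}.

These works start from a representation and bound its Fourier coefficients. This paper goes in the opposite direction: we assume only that the global Fourier coefficients are small, and recover information about the parameter. For linear groups and the metaplectic double cover, results of this kind include the theory of singular forms of Howe and Li \cite{H,Li}, the theorem of Gelbart and Piatetski-Shapiro on distinguished representations \cite{GPS}, and the work of Kobayashi and Savin on minimal representations \cite{KS}.

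Throughout, $\pi$ is an irreducible genuine representation in the discrete spectrum of $\overline G_\A$. A finite place $v$ is \emph{good} for $\pi$ if $v\nmid n$ and $\pi_v$ is unramified. We say that $\pi$ is \emph{of theta type} if $\pi_v$ is a theta representation at every good place. Maximal orbits are defined in Section \ref{sec:Fourier}.

Let $G$ be $\SL_M$, $\Spin_M$ or $\Sp_M$. Put $N=n$ in the first two cases and $N=n/\gcd(n,2)$ in the third. The \emph{excess} of a partition $\lam$ of $M$ is
\[
\ex(\lam)=\sum_i\max(\lam_i-N,0).
\]
Put $E_0=1$ if $G=\Spin_M$ with $M$ and $n$ even, or if $G=\Sp_M$ with $n\equiv2\pmod 4$. Put $E_0=0$ otherwise. A nilpotent orbit is \emph{small} if its partition has excess at most $E_0$. The orbit $\calo_\Theta$ is the largest small orbit; see \cite{GLT} and \cite[\S3]{GLLS}. We write $\Sigma$ for the finite set of places, depending only on $(K,G,n)$, that is fixed in Section \ref{sec:WF}.

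\begin{Thm}\label{thm:theta}
Let $n\geq3$, and let $G$ be $\SL_M$, $\Spin_M$ or $\Sp_M$ with $M>(N+1)^2$. The following are equivalent.
\begin{enumerate}
\item Some maximal orbit of $\pi$ is small.
\item Every orbit supporting $\pi$ is small.
\item $\pi$ is of theta type.
\item $\pi_v$ is a theta representation at one good place $v\notin\Sigma$.
\end{enumerate}
\end{Thm}

For the $4$-fold cover of $\Sp_{2r}$ with $r\geq5$, this is a converse to Leslie's computation: a discrete representation with maximal orbit $(2^r)$ is of theta type. The implication (4)$\Rightarrow$(3) is a genuine analogue of the fact that an automorphic representation with one trivial local component is trivial. Some bound on the rank is needed, since for $M\leq N$ every orbit is small.

The theorem compares orbits in the closure order. For symplectic groups we can compare dimensions too.

\begin{Thm}\label{thm:GK}
For each $n\geq3$ there is an $r_1(n)$ with the following property. Let $G=\Sp_{2r}$ with $r\geq r_1(n)$. If $\pi$ is not of theta type, then every maximal orbit of $\pi$ has dimension greater than $\dim\calo_\Theta$. In particular, every genuine discrete representation of least Gelfand--Kirillov dimension is of theta type.
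\end{Thm}

We turn to representations that are small but not the smallest. For $G=\Sp_{2r}$ the dual group is $\SO_{2r+1}(\cc)$ if $n$ is odd and $\Sp_{2r}(\cc)$ if $n$ is even. Let $M^\vee$ be the dimension of its standard representation, and let $q$ be the residue cardinality at $v$. We say that $\pi_v$ has a \emph{leading block of length $b$ and sign $\chi=\pm1$} if the eigenvalues of its Satake parameter include
\[
\chi q^{(b-1)/2},\ \chi q^{(b-3)/2},\ \dots,\ \chi q^{-(b-1)/2},
\]
and none has modulus greater than $q^{(b-1)/2}$. This is what a long summand $\chi\boxtimes S_b$ of an Arthur parameter contributes. We write $\odd(p)=1$ if $p$ is odd and $\odd(p)=0$ otherwise.

\begin{Thm}\label{thm:block}
Let $n\geq3$ and $G=\Sp_{2r}$.
\begin{enumerate}
\item Suppose that $\pi$ has a maximal orbit $\lam$ with $\ex(\lam)\leq r/N-N^2$. Then, at every good place, $\pi_v$ has a leading block of length
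\[
b=2r-\ex(\lam)+\odd(N).
\]
\item Suppose that, at one good place $v\notin\Sigma$, the representation $\pi_v$ has a leading block of length $b\equiv M^\vee\pmod2$ with $M^\vee-b+1\leq r/N-N^2$. If $n$ is odd, suppose that its sign is $+1$. Then $\pi$ has a leading block of length $b$ at every good place, and every maximal orbit of $\pi$ has excess exactly $2r-b+\odd(N)$.
\end{enumerate}
\end{Thm}

For $n=4$ and $\ex(\lam)=2m$, part (1) gives the block $S_{2(r-m)}$. This is the block that Leslie found for a lift from $\overline{\Sp}_{2m}$ to $\overline{\Sp}_{2r}$. Part (2) shows that a long block is independent of the place, as his conjecture predicts. No Shimura correspondence or trace formula is assumed.

These theorems come from a result that holds in all types. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg$ over $K$, and let $y$ be a $K$-cocharacter centralizing it. Let $\fg^f_j$ be the part of the centralizer of $f$ on which $y$ has weight $j$. With $n_\alpha$ as in Section \ref{sec:notation}, put
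\[
\Lambda(f,y)=\sum_{j>0}j\,\dim\fg^f_j,\qquad R(y)=\sum_{\la\alpha,y\ra>0}\frac{\la\alpha,y\ra}{n_\alpha},
\]
where $\alpha$ runs over the roots of a split maximal torus containing $y$. We call $f$ \emph{isotropic} if a non-trivial such $y$ exists, and \emph{$K$-distinguished} otherwise.

\begin{Thm}\label{thm:ineq}
Let $G$ be any split, simple, simply connected group. If $f$ is maximal for $\pi$ and $y$ is non-trivial, then
\[
\Lambda(f,y)\leq R(y).
\]
Equality holds only if $\pi$ is of theta type.
\end{Thm}

\begin{Cor}\label{cor:all}
Let $f$ be maximal for $\pi$.
\begin{enumerate}
\item Suppose that $G$ is not of type $A$ and that $n$ is a good prime for $G$. If $f$ is isotropic and $(\ad f)^{2n}=0$, then $\pi$ is of theta type.
\item If every $n_\alpha$ is at least the Coxeter number of $G$, then $f$ is $K$-distinguished.
\end{enumerate}
\end{Cor}

Thus on covers of high degree the whole discrete spectrum, in exceptional types too, has a property that Gomez, Gourevitch and Sahi \cite{GGS2} proved for cusp forms.

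The idea of the proof is as follows. A maximal Fourier coefficient can be recovered from the constant term along the parabolic subgroup attached to $y$, and also from the constant term along the opposite one. Comparing the two formulas gives an exact relation between two exponents of $\pi_v$. Unitarity bounds both exponents, through the genuine Iwahori--Hecke algebra. The link between a split torus in the centralizer and exponents goes back to M\oe glin \cite{Mo} for $p$-adic classical groups. Root exchange is due to Ginzburg, Rallis and Soudry \cite{GRS}, and the deformation we use follows \cite{GGS1,GGS2,GGKPS}. We prove the versions we need, because the exact Jacobians matter. Other constraints on maximal orbits of covers, coming from the splitting of the cover over the centralizer, were obtained in \cite{GGS2,GLT}.

\begin{Rem}
These results fall short of an Arthur parameterization. They concern the unramified components only, and Theorem \ref{thm:block} does not assert that $\pi$ is itself a theta lift. Nor do we prove the conjecture that $\calo_\Theta$ supports the global theta representation; none of our arguments uses it.
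\end{Rem}

Sections \ref{sec:notation}--\ref{sec:global} fix notation and bound the exponents of constant terms. Sections \ref{sec:Fourier}--\ref{sec:vanishing} deal with Fourier coefficients. Section \ref{sec:identity} proves the exponent identity, Theorem \ref{thm:ineq} and Corollary \ref{cor:all}. Theorems \ref{thm:theta}, \ref{thm:block} and \ref{thm:GK} are proved in Sections \ref{sec:classical}, \ref{sec:Arthur} and \ref{sec:GK} respectively.

\section{Notation}\label{sec:notation}

Fix a faithful character of $\mu_n$ and a non-trivial character $\psi$ of $K\backslash\A$. Write $[U]=U(K)\backslash U(\A)$; for unipotent $U$ it has volume one. Let $\la\cdot,\cdot\ra$ denote the Killing form on $\fg$, as well as the pairing of roots and cocharacters.

Let $T$ be a split maximal torus in a Borel subgroup of $G$, with cocharacter lattice $Y$ and Weyl group $W$. The cover is attached to the $W$-invariant quadratic form $Q$ on $Y$ that equals $1$ on short coroots. The opposite sign, used in \cite{L}, amounts to inverting the character of $\mu_n$. Put
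\[
n_\alpha=n/\gcd(n,Q(\alpha^\vee)),\qquad Y_a=\sum_\alpha\zz\,n_\alpha\alpha^\vee .
\]
For $y\in Y$, let $y^+$ be its dominant conjugate. Note that $R(y)=R(y^+)=R(-y)$.

We regard $G(K)$ and all unipotent adelic subgroups as subgroups of $\overline G_\A$, by the canonical splittings. Conjugation preserves the unipotent splittings. We identify $\pi$ with its space of smooth automorphic forms.

\section{Local Theory}\label{sec:local}

Let $v$ be a good place and $F=K_v$, with ring of integers $O$, uniformizer $\varpi$ and residue cardinality $q$. Let $I\subset G(O)$ be the standard Iwahori subgroup. The cover splits over $G(O)$.

\subsection{The Hecke algebra}
Let $\ell_a$ be the length function of the irreducible affine Weyl group $W_a=W\ltimes Y_a$. Let $\cH_a$ be its Hecke algebra, with basis $t_w$ and relations $(t_s-q)(t_s+1)=0$. We use Savin's local Shimura correspondence \cite{S,GGK}, in the form given in \cite[Theorem 4.6]{W}:
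\begin{quote}
There is an embedding of $\cH_a$ in the genuine Iwahori--Hecke algebra of $\overline G_F$. It sends $t_w$ to a scalar of modulus $q^{(\ell_a(w)-\ell(w))/2}$ times the basis function supported on the double coset of $w$. Here $\ell$ is the length in $W\ltimes Y$.
\end{quote}
For a simple reflection $s$ of $W_a$, the adjoint $t_s^*$ has the same support as $t_s$, so it is a multiple of $t_s$. It also satisfies the same quadratic relation. Hence $t_s^*=t_s$.

For dominant $y\in Y_a$ we have $\ell_a(y)=R(y)$, and we put $\theta_y=q^{-R(y)/2}t_y$.

Let $V\subset\pi_v^I$ be the $\cH_a$-module generated by the spherical vector. It is finite-dimensional and unitary. It is irreducible, because the spherical vector has a non-zero projection to each summand and is unique up to scalars. The central character of $V$ is the Satake parameter of $\pi_v$ modulo the center of the dual group. The central character of the index character $t_w\mapsto q^{\ell_a(w)}$ is the exceptional one. So $\pi_v$ is a theta representation exactly when $V$ is the index character.

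\begin{Lem}\label{lem:bound}
Let $y\in Y_a$ be dominant and non-zero, and let $\mu$ be an eigenvalue of $\theta_y$ on $V$. Then $|\mu|\leq q^{R(y)/2}$. If equality holds, then $\pi_v$ is a theta representation.
\end{Lem}

\begin{proof}
Write $t_y=t_{s_1}\cdots t_{s_k}$ with $k=R(y)$. Each $t_s$ is self-adjoint with eigenvalues in $\{q,-1\}$. Hence $\|t_y\|\leq q^k$, which gives the bound.

Suppose that equality holds, and let $u$ be an eigenvector. Then $\|t_yu\|=q^k\|u\|$. This forces $t_{s_k}u=qu$, then $t_{s_{k-1}}u=qu$, and so on. The translation $y$ has infinite order, while every proper parabolic subgroup of $W_a$ is finite. So every simple reflection occurs among the $s_i$, and $u$ spans the index character.
\end{proof}

\subsection{Wavefront sets}\label{sec:WF}
There is a finite set $\Sigma$ of places, depending only on $(K,G,n)$, outside which the following results hold.
\begin{itemize}
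\item[(W1)] An orbit supporting $\pi$ lies in the closure of the geometric wavefront set of $\pi_v$ \cite{MW,Pa}.
\item[(W2)] For $G$ and its Levi subgroups, the geometric wavefront set of an unramified theta representation is $\calo_\Theta$ \cite{KOW}.
\item[(W3)] The wavefront set of a subquotient of a parabolically induced representation lies in the closure of the orbits induced from the wavefront set of the inducing representation; see \cite[II.1.3]{MW} and, for covers, \cite{GLLS}.
\end{itemize}
We use these only to pass from a local theta representation or a local block to an upper bound on Fourier coefficients.

\section{Global Theory}\label{sec:global}

Let $0\neq y\in Y_a$. Let $P=LU$ be the parabolic subgroup in which $L$ centralizes $y$ and $U$ has positive weights. Let $z\in\overline G_F$ be a lift of $y(\varpi)$. It commutes with $\overline T_F$, since $y\in Y_a$, and with the root subgroups of $L$. So it is central in $\overline L_F$. For a function $\Phi$ on $\overline G_\A$ put
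\[
(\tau\Phi)(g)=\Phi(zg).
\]
Write $\vp_P$ for the constant term of $\vp$ along $P$, and $\delta=|\det\Ad(z)|_{\operatorname{Lie}U}|_v$.

\begin{Lem}\label{lem:constant}
There is a non-zero polynomial $p$ such that $p(\tau)\vp_P=0$ for all $\vp\in\pi$, and such that each root of $p$ has modulus $\delta^{1/2}|\mu|$ for some eigenvalue $\mu$ of $\theta_{y^+}$ on $V$.
\end{Lem}

\begin{proof}
After conjugating by a rational Weyl element, we may assume that $y$ is dominant. Then $IzI$ is the disjoint union of the $\delta^{-1}$ cosets $uzI$ with $u\in U(O)/zU(O)z^{-1}$. Also, $\theta_y$ is $\zeta\delta^{1/2}$ times the operator attached to this double coset, where $|\zeta|=1$.

Let $\vp$ be fixed by $I$, and let the component of $g$ at $v$ lie in $\overline L_F$. Then $guz\in U(F)zg$, so
\[
(\theta_y\vp)_P(g)=\zeta\delta^{1/2}\sum_u\vp_P(guz)=\zeta\delta^{-1/2}\vp_P(zg).
\]
Let $p_0$ be the minimal polynomial of $\theta_y$ on $V$, and put $p(X)=p_0(\zeta\delta^{-1/2}X)$. If $\vp$ is fixed by $G(O)$, then $p(\tau)\vp_P$ vanishes at all such $g$. By the Iwasawa decomposition it vanishes everywhere. Finally, $\tau$ commutes with right translation, and the $G(O)$-fixed vectors generate $\pi$.
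\end{proof}

\section{Fourier Coefficients and Nilpotent Orbits}\label{sec:Fourier}

Let $\fn$ be the Lie algebra of a unipotent $K$-subgroup of $G$, and let $\xi\in\fg(K)$ be orthogonal to $[\fn,\fn]$. Put
\[
\cF_{\fn,\xi}\vp(g)=\int_{[\exp\fn]}\vp(ug)\,\psi(\la\xi,\log u\ra)^{-1}\,du .
\]
We write $\cF_{\fn,\xi}\neq0$ if this is non-zero for some $\vp\in\pi$. If $S\in\fg(K)$ is semisimple and $\ad S$ has rational eigenvalues, let $\fn(S)$ be the sum of its eigenspaces with eigenvalue at least $2$.

\begin{Def}
Let $f\in\fg(K)$ be nilpotent, with triple $(e,h,f)$. We say that $f$ \emph{supports} $\pi$ if $\cF_{\fn(h),f}\neq0$. A geometric orbit supports $\pi$ if it contains such an $f$. An element $f$ supporting $\pi$, or its orbit, is \emph{maximal} if no strictly larger geometric orbit supports $\pi$. The \emph{Gelfand--Kirillov dimension} of $\pi$ is half the largest dimension of an orbit supporting $\pi$.
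\end{Def}

The following is a form of a theorem of \cite{GGS1}.

\begin{Lem}\label{lem:neutral}
If $[S,f]=-2f$ and $\cF_{\fn(S),f}\neq0$, then $f$ supports $\pi$.
\end{Lem}

\begin{proof}
By the graded Jacobson--Morozov theorem, there is a triple $(e,h,f)$ centralized by $Z=S-h$. Let $\fg_{i,j}$ be the joint eigenspace where $h$ acts by $i$ and $Z$ by $j$. Put $\fn_t=\fn(h+tZ)$. This algebra changes at only finitely many $t\in[0,1]$, and $\fn_{t\pm\epsilon}\subset\fn_t$ for small $\epsilon>0$.

If $\cF_{\fn_t,f}\neq0$, then its inner integral $\cF_{\fn_{t-\epsilon},f}$ is non-zero. To descend from $t=1$ to $t=0$, it is therefore enough to show that $\cF_{\fn_{t+\epsilon},f}\neq0$ implies $\cF_{\fn_t,f}\neq0$ for $t\geq0$.

Expanding along the abelian quotient $\fn_t/\fn_{t+\epsilon}$, we find that $\cF_{\fn_t,f+f'}\neq0$ for some rational
\[
f'\in\bigoplus_{i+tj=-2,\ j>0}\fg_{i,j}.
\]
In this sum $i\leq-2$, so $\ad f$ maps $\fg_{i+2,j}$ onto $\fg_{i,j}$. By induction on $j$, we get $f+f'=\Ad(u)f$ for a rational element $u$ of $\exp\bigoplus_{i+tj=0,\,j>0}\fg_{i,j}$. Since $u$ normalizes $\fn_t$, conjugation by $u$ gives $\cF_{\fn_t,f}\neq0$.
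\end{proof}

\section{Root Exchange}\label{sec:exchange}

Let $\mathfrak a=\fc\oplus\fx\oplus\fy$ be the Lie algebra of a unipotent $K$-subgroup, with $[\mathfrak a,\mathfrak a]\subset\fc$. Let $\xi\in\fg(K)$ be orthogonal to $\fy$ and to the derived algebras of $\fc+\fx$ and $\fc+\fy$. Assume that $\la\xi,[X,X']\ra$ is a perfect pairing of $\fx$ with $\fy$.

\begin{Lem}[{cf.\ \cite[\S7.1]{GRS}}]\label{lem:exchange}
With absolute convergence,
\begin{align*}
\cF_{\fc,\xi}\vp(g)&=\sum_{\eta\in\fy(K)}\cF_{\fc+\fx,\xi}\vp(\exp(\eta)g),\\
\cF_{\fc+\fy,\xi}\vp(g)&=\int_{\fy(\A)}\cF_{\fc+\fx,\xi}\vp(\exp(X)g)\,dX .
\end{align*}
\end{Lem}

\begin{proof}
Expand the smooth function $\cF_{\fc,\xi}\vp$ along the compact abelian group $[\fx]$. By the perfect pairing, the characters that occur are the conjugates of the one given by $\xi$ under the elements $\exp\eta$, $\eta\in\fy(K)$. This gives the first formula, with locally uniform absolute convergence. Integrate it over $[\fy]$ and unfold to get the second.
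\end{proof}

\section{Vanishing Statements}\label{sec:vanishing}

Let $f$ be maximal for $\pi$, and let $y\neq0$ be a $K$-cocharacter centralizing $(e,h,f)$. After rational conjugation, and replacing $y$ by a multiple, we may assume that $y\in Y_a$. Let $\fg_{i,j}$ be the space where $h$ has weight $i$ and $y$ has weight $j$. For $t\geq0$, we call $i+tj$ its \emph{$t$-weight}.

Fix a Lagrangian $\fm\subset\fg_{1,0}$ for the form $\la f,[X,X']\ra$. Put
\[
\fc_t=\fm\oplus\bigoplus_{i+tj>1}\fg_{i,j},\qquad
\fw_t^\pm=\bigoplus_{i+tj=1,\ \pm j>0}\fg_{i,j},\qquad
\fl_t^\pm=\fc_t\oplus\fw_t^\pm,\qquad
\fx_t=\fw_t^+\cap[e,\fg].
\]
In $\fw_t^+$ we have $i\leq1$. So $\ad f$ maps $\fg_{i,j}\cap[e,\fg]$ bijectively onto $\fg_{i-2,j}$, and $\la f,[X,X']\ra$ is a perfect pairing of $\fx_t$ with $\fw_t^-$. We have $\fx_0=\fw_0^+$.

Call $t$ \emph{critical} if $\fw_t^+\neq0$. There are finitely many critical values. If $t<s$ and no critical value lies strictly between them, then $\fl_t^+=\fl_s^-$.

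Let $\fg^e_-$ be the sum of the negative weight spaces of $y$ in $\fg^e(K)$. We record two facts.
\begin{enumerate}
\item[(a)] Suppose that $f'\in\fg^e_-$ has all its $t$-weights greater than $-2$. Then Lemma \ref{lem:exchange} applies to $(\fc_t,\fx_t,\fw_t^-)$ and $\xi=f+f'$. Indeed, all brackets have $t$-weight at least $2$, so they are orthogonal to $f'$. Moreover, $f$ pairs only with $\fg_{2,0}$, the space $\fm$ is isotropic, and $f'$ is orthogonal to $\fw_t^-$.
\item[(b)] The orthogonal complement of $[e,\fg]$ is $\fg^e$. So the characters of the abelian quotient $\fl_t^+/(\fc_t+\fx_t)$ are given by the elements $f^\sharp\in\fg^e_-$ of $t$-weight $-1$. For $\xi$ as in (a), Fourier expansion gives
\begin{equation}\label{eq:expand}
\cF_{\fc_t+\fx_t,\,\xi}\vp=\sum_{f^\sharp}\cF_{\fl_t^+,\,\xi+f^\sharp}\vp .
\end{equation}
\end{enumerate}

\begin{Lem}\label{lem:vanish}
Let $0\neq f'\in\fg^e_-$ have all its $t$-weights in $(-2,-1]$. Then $\cF_{\fl_t^+,f+f'}=0$.
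\end{Lem}

\begin{proof}
Suppose not. The weights of the components of $f'$ decrease to $-\infty$ as $t$ increases. Let $s>t$ be the least number that is critical, or at which a component of $f'$ has weight $-2$. Then $\fl_s^-=\fl_t^+$.

Suppose first that the part $f''$ of $f'$ of $s$-weight $-2$ is non-zero. Put $S=h+sy$. Then $\fn(S)\subset\fl_s^-$, and $f+f'$ gives the same character of $\fn(S)$ as $f+f''$. Hence $\cF_{\fn(S),f+f''}\neq0$. As $[S,f+f'']=-2(f+f'')$, Lemma \ref{lem:neutral} shows that the nilpotent element $f+f''$ supports $\pi$. The cocharacter $y$ contracts $f+f''$ to $f$. The Slodowy slice $f+\fg^e$ meets the orbit of $f$ only in $f$. So the orbit of $f+f''$ is strictly larger than that of $f$, contradicting maximality.

Otherwise the $s$-weights of $f'$ lie in $(-2,-1)$. By (a) and \eqref{eq:expand}, we have $\cF_{\fl_s^+,f+f'+f^\sharp}\neq0$ for some $f^\sharp\in\fg^e_-$ of $s$-weight $-1$. The element $f'+f^\sharp$ is non-zero and satisfies the hypothesis at $s$, so we can repeat the argument. There are only finitely many critical values, so the first case must eventually occur.
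\end{proof}

By Lemma \ref{lem:vanish}, only the term $f^\sharp=0$ survives in \eqref{eq:expand} when $\xi=f$. Combining this with (a) gives the following.

\begin{Cor}\label{cor:step}
For all $t\geq0$ and $\vp\in\pi$,
\[
\cF_{\fl_t^-,f}\vp(g)=\int_{\fw_t^-(\A)}\cF_{\fl_t^+,f}\vp(\exp(X)g)\,dX .
\]
\end{Cor}

\section{The Exponent Identity}\label{sec:identity}

We keep the notation of the previous section.

\begin{Prop}\label{prop:identity}
At every good place there are eigenvalues $\mu^+$ of $\theta_{y^+}$ and $\mu^-$ of $\theta_{(-y)^+}$ on $V$ such that
\[
|\mu^+\mu^-|=q^{\Lambda(f,y)}.
\]
\end{Prop}

\begin{proof}
Put $d_{i,j}=\dim\fg_{i,j}$ and $d_j=\sum_id_{i,j}$. These numbers are even functions of $i$ and of $j$, and $\dim\fg^f_j=d_{0,j}+d_{1,j}$. All sums below are over $j>0$. In the notation of Section \ref{sec:global}, $\delta=q^{-\sum jd_j}$.

The space $\fm+\fw_0^-$ is a Lagrangian in the weight one space of $h$. By the first formula of Lemma \ref{lem:exchange}, there is a $\vp\in\pi$ with $\Phi=\cF_{\fl_0^-,f}\vp\neq0$. We find two polynomials in $\tau$ that annihilate $\Phi$.

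For large $t$, the algebra $\fl_t^+$ is the sum of $\operatorname{Lie}U$ and a subalgebra of $\operatorname{Lie}L$, and $f$ is orthogonal to $\operatorname{Lie}U$. So $\cF_{\fl_t^+,f}\vp$ is an integral of left translates of $\vp_P$ by unipotent elements of $L$. These commute with $z$. Hence the polynomial $p$ of Lemma \ref{lem:constant} annihilates $\cF_{\fl_t^+,f}\vp$.

Now let $t$ be arbitrary and put $c_t=|\det\Ad(z)|_{\fw_t^-}|_v$. A change of variables in Corollary \ref{cor:step} gives
\[
\cF_{\fl_t^-,f}\vp(z^kg)=c_t^k\int_{\fw_t^-(\A)}\cF_{\fl_t^+,f}\vp(z^k\exp(X)g)\,dX .
\]
So passing from $\fl_t^+$ to $\fl_t^-$ multiplies the roots of an annihilating polynomial by $c_t$. The sum of the spaces $\fw_t^-$, $t\geq0$, is $\bigoplus_{i\geq1,\,j>0}\fg_{i,-j}$. Therefore
\[
\prod_{t\geq0}c_t=q^{\frac12\sum j(d_j-d_{0,j})}.
\]
It follows that $\Phi$ is annihilated by a polynomial in $\tau$ whose roots have moduli
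\begin{equation}\label{eq:plus}
q^{-\frac12\sum jd_{0,j}}\,|\mu^+|,
\end{equation}
with $\mu^+$ an eigenvalue of $\theta_{y^+}$ on $V$.

Apply the same argument to $-y$ and $z^{-1}$, with the same $\fm$. The algebra $\fl_0^+$ for $-y$ is our $\fl_0^-$. So we stop before the step $t=0$, and the spaces with $i=1$ do not contribute. We find that $\Phi$ is annihilated by a polynomial in $\tau^{-1}$ whose roots have moduli
\begin{equation}\label{eq:minus}
q^{-\frac12\sum jd_{0,j}-\sum jd_{1,j}}\,|\mu^-|,
\end{equation}
with $\mu^-$ an eigenvalue of $\theta_{(-y)^+}$ on $V$.

The translates $\tau^k\Phi$ span a non-zero finite-dimensional space, on which $\tau$ has an eigenvalue. Its modulus is of the form \eqref{eq:plus}, and the inverse of its modulus is of the form \eqref{eq:minus}. Multiplying the two gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Both sides are homogeneous in $y$, so we may take $y\in Y_a$. By Lemma \ref{lem:bound}, we have $|\mu^\pm|\leq q^{R(y)/2}$. Proposition \ref{prop:identity} then gives $\Lambda(f,y)\leq R(y)$. In the case of equality, $|\mu^+|=q^{R(y)/2}$ at every good place. By Lemma \ref{lem:bound}, $\pi$ is then of theta type.
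\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
(1) Here $n_\alpha=n$ for all $\alpha$. It suffices to show that $d_{0,j}+d_{1,j}\geq d_j/n$ for $j>0$, since then $\Lambda(f,y)\geq R(y)$.

Pass to an algebraically closed field of characteristic $n$. The Lie algebra of $L$ over this field contains a nilpotent element $e'$ whose associated cocharacter has the same weights as $h$ \cite{Pr}. This cocharacter is also associated with $e'$ in $G$. By \cite[\S5.8]{J}, the kernel of $\ad e'$ lies in the part of weight $i\geq0$, and $\ad e'$ maps this part onto the part of weight $i\geq2$. So the kernel on the $j$-th weight space of $y$ has dimension $d_{0,j}+d_{1,j}$.

The restricted power $e'^{[n]}$ has weight $2n$. This weight does not occur, because $(\ad f)^{2n}=0$. Hence $(\ad e')^n=0$, and the kernel has dimension at least $d_j/n$.

(2) Suppose that $f$ is isotropic, and let $h_G$ be the Coxeter number. Choose positive roots for which $y$ is dominant and $h$ is dominant for $L$. The simple roots of $L$ then take values in $\{0,1,2\}$ on $h$. In an irreducible $L$-submodule of $\operatorname{Lie}U$, the heights of the highest and lowest roots differ by at most $h_G-2$. So the weights of $h$ on it lie in an interval of length $2(h_G-2)$, and its irreducible $\mathfrak{sl}_2$-summands have dimension at most $h_G-1$. Hence $\dim\fg^f_j\geq d_j/(h_G-1)$ for $j>0$. This gives $\Lambda(f,y)>R(y)$, a contradiction.
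\end{proof}

\section{Classical Groups}\label{sec:classical}

From now on $n\geq3$, so $K$ is totally imaginary.

\subsection{The two sides of the inequality}
Let $G$ be $\Sp_M$ or $\Spin_M$, and let $f$ have partition $\lam$. The standard representation decomposes as $\bigoplus_pV_p\otimes X_p$, where $V_p$ is the $p$-dimensional representation of $\mathfrak{sl}_2$. The space $X_p$ carries a non-degenerate form. For $\Sp_M$, this form is symmetric if $p$ is even and alternating if $p$ is odd. For $\Spin_M$ the parities are reversed \cite{CM}.

Call the part $p$ \emph{isotropic} if $X_p$ contains a hyperbolic plane. This holds if $X_p$ is alternating and non-zero. By the Hasse--Minkowski theorem, it also holds if $\dim X_p\geq5$.

Let $p$ be isotropic, and let $y$ act with weights $\pm1$ on a hyperbolic plane of $X_p$. A multiple of $y$ is a cocharacter of $G$. Let $\lam'$ be $\lam$ with two copies of $p$ removed. The weight one space of $y$ in $\fg$ is $\bigoplus_iV_p\otimes V_{\lam_i'}$. The weight two space is $\Sym^2V_p$ for $\Sp_M$ and $\wedge^2V_p$ for $\Spin_M$. Counting irreducible summands gives
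\[
\Lambda(f,y)=\sum_i\min(p,\lam_i')+p\pm\odd(p),
\]
with the upper sign for $\Sp_M$. Counting roots gives
\[
R(y)=\frac{p(M-2p)+p(p+\eta)}{N},\qquad
\eta=\begin{cases}
1&\text{for $\Sp_M$ with $n$ odd},\\
0&\text{for $\Sp_M$ with $n$ even},\\
0&\text{for $\Spin_M$ with $M$ odd and $n$ even},\\
-1&\text{for $\Spin_M$ otherwise}.
\end{cases}
\]
Put $\kappa_i=\min(p,\lam_i')-p\lam_i'/N$. Then
\begin{equation}\label{eq:diff}
\Lambda(f,y)-R(y)=\sum_i\kappa_i+\frac{p(N-p-\eta)}{N}\pm\odd(p).
\end{equation}
Suppose that $p\leq N$. Then $\kappa_i\geq0$ if $\lam_i'\leq N$, and $\kappa_i=-p/N$ if $\lam_i'=N+1$. If $p$ and $\lam_i'$ are both less than $N$, then $\kappa_i\geq1/N$.

\subsection{Proof of Theorem \ref{thm:theta}}
The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are clear, and (4)$\Rightarrow$(2) follows from (W1) and (W2). It remains to prove (1)$\Rightarrow$(3). Let $f$ be maximal, with small partition $\lam$. By Theorem \ref{thm:ineq}, it is enough to find $y$ with $\Lambda(f,y)\geq R(y)$.

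Let $G=\SL_M$. As $M>n$, the partition has at least two parts. Choose $y$ with one weight on a Jordan block, of size $p$, and another weight on a complement. Let $\lam'$ consist of the other parts. Up to a common positive factor, $\Lambda(f,y)=\sum_i\min(p,\lam_i')$ and $R(y)=\sum_ip\lam_i'/n$. All parts are at most $n$, so $\Lambda(f,y)\geq R(y)$.

Let $G$ be $\Sp_M$ or $\Spin_M$. If no part were isotropic, all parts would have the same parity and multiplicity at most $4$. They are at most $N$, apart from one part $N+1$ that is allowed when $E_0=1$. Summing them would give $M\leq(N+1)^2$. So there is an isotropic part $p$, and $p\leq N$. We show that \eqref{eq:diff} is non-negative.

\emph{$\Sp_M$ with $4\mid n$.} Every term of \eqref{eq:diff} is non-negative.

\emph{$\Sp_M$ with $4\nmid n$.} Here $N$ is odd. Either $\eta=1$ and all parts are at most $N$, or $\eta=0$ and at most one part equals $N+1$. In both cases \eqref{eq:diff} is at least $p(N-p-1)/N+\odd(p)$. This is non-negative for $p<N$ and zero for $p=N$.

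\emph{$\Spin_M$ with $n$ odd.} Here \eqref{eq:diff} is at least $p(n-p+1)/n-1$, which is non-negative for $1\leq p\leq n$.

\emph{$\Spin_M$ with $n$ even.} If $M$ is even and no part equals $n+1$, the previous bound applies. Otherwise \eqref{eq:diff} equals
\[
\sum_{\lam_i'\leq n}\kappa_i+\frac{p(n-p)}{n}-\odd(p).
\]
This is non-negative for even $p$. For odd $p$, the middle term is at least $(n-1)/n$. The parts of $\lam'$ that are at most $n$ have odd sum, so one of them is odd, and hence less than $n$. It contributes $\kappa_i\geq1/n$, which finishes the proof. \qed

\subsection{The number of parts}
For $G=\Sp_M$, let $c_j$ be the number of parts of $\lam$ that are at least $j$.

\begin{Lem}\label{lem:rows}
If $\lam$ is a maximal orbit of $\pi$, then $c_1\leq M/N+2N-1$.
\end{Lem}

\begin{proof}
Let $p$ be the least isotropic part less than $N$; if there is none, put $p=N$. Parts less than $p$ are even and have multiplicity at most $4$. So $c_1-c_p\leq2(N-1)$.

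If $p=N$, then $c_p\leq M/N$. Otherwise, Theorem \ref{thm:ineq} gives
\[
pc_p\leq\sum_i\min(p,\lam_i)=\Lambda(f,y)+p-\odd(p)\leq R(y)+p\leq\frac{pM}N+p .
\]
In both cases $c_p\leq M/N+1$.
\end{proof}

\section{Arthur Parameters}\label{sec:Arthur}

Let $G=\Sp_{2r}$ and $M=2r$. Let $e_1,\dots,e_r$ be the standard basis of $Y$. If $n$ is odd, $Y_a$ is the coroot lattice of $G'=\Sp_{2r}$. If $n$ is even, it is the coroot lattice of $G'=\SO_{2r+1}$. In both cases the standard cocharacters of $G'$ are the $Ne_i$.

\subsection{Unramified unitary parameters}
The Iwahori--Hecke algebra of $G'(F)$ is $\cH_a$ if $n$ is odd, and $\cH_a\rtimes\zz/2$ if $n$ is even. Inducing if necessary, we see that $V$ occurs in an irreducible unitary spherical module of this algebra. By \cite{BM,BC}, this module comes from an irreducible unitary unramified representation $\pi'$ of $G'(F)$. Its Satake parameter is that of $\pi_v$, up to sign when $n$ is even.

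We need one consequence of the classification of such representations by Mui\'c and Tadi\'c \cite{MT}. The Satake parameter of $\pi'$, in the standard representation, is a sum of \emph{blocks}
\begin{equation}\label{eq:blocks}
u_k\,q^{x_k}\operatorname{diag}\bigl(q^{(b_k-1)/2},\dots,q^{-(b_k-1)/2}\bigr),\qquad|u_k|=1,\quad-1<x_k<1,
\end{equation}
and the multiset of triples $(u_k,x_k,b_k)$ is stable under $(u,x,b)\mapsto(u^{-1},-x,b)$.

\subsection{Proof of Theorem \ref{thm:block}(1)}
Put $E=\ex(\lam)$ and $b=M-E+\odd(N)$. In all cases
\begin{equation}\label{eq:range}
M^\vee-b\leq E\leq r/N-N^2.
\end{equation}

\emph{Step 1: the part $N$ is isotropic.} We have $M\leq(N-1)c_1+c_N+E$ and $c_{N+1}\leq E$. By Lemma \ref{lem:rows}, the multiplicity of $N$ is
\[
c_N-c_{N+1}\geq M/N-2E-(N-1)(2N-1)\geq3N-1\geq5 .
\]

\emph{Step 2: an identity for exponents.} Let $y$ be the cocharacter attached to the part $N$, multiplied by an integer $k$ so that it lies in $Y_a$. Then
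\[
y^+=(-y)^+=k(e_1+\dots+e_N),\qquad\Lambda(f,y)=k(M-E-N+\odd(N))=k(b-N).
\]
Write the real part of an exponent of the normalized Jacquet module of $\pi'$, along the Borel subgroup, as $(-a_1,\dots,-a_r)$. Put $A=a_1+\dots+a_N$. The eigenvalues of $\theta_{y^+}$ on $V$ have moduli of the form $q^{kA/N}$. So Proposition \ref{prop:identity} provides two exponents with
\begin{equation}\label{eq:A}
A^++A^-=N(b-N).
\end{equation}

\emph{Step 3: there is a long block.} Let $\beta$ be the largest $b_k$ in \eqref{eq:blocks}. By \eqref{eq:A}, some coordinate $a_i$ is at least $(b-N)/2$. So $\beta\geq b-N$, and this exceeds $M^\vee/2$ by \eqref{eq:range}. The block of length $\beta$ must then be its own dual, so it has $x_k=0$ and $u_k=\pm1$. The other blocks contribute exponents of absolute value less than $(M^\vee-\beta+1)/2$, which is at most $\beta/2$. By integrality, $M^\vee-\beta+1\le\beta$. It remains to show that $\beta=b$. Indeed, \eqref{eq:range} gives $M^\vee-b+1\leq b-1$, so that this block will be a leading block.

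\emph{Step 4: its length.} Put $d=\lfloor\beta/2\rfloor$. The spherical representation $\pi'$ is a subquotient of a representation induced from a character of $\GL_d\times\GL_1^{r-d}$. We may take the exponent of the $\GL_d$ factor to be $(-m_1,\dots,-m_d)$, where $m_i=(\beta+1)/2-i>0$. The remaining coordinates have absolute value at most $(M^\vee-\beta+1)/2$.

By the geometric lemma \cite{BZ}, each sequence $(a_1,\dots,a_r)$ is a shuffle of the following:
\begin{itemize}
\item an initial segment $m_1,m_2,\dots$;
\item the negatives of the other $m_i$, in reverse order;
\item the remaining coordinates, up to sign.
\end{itemize}
So there are two possibilities. Either $(a_1,\dots,a_N)=(m_1,\dots,m_N)$, and then
\[
A=N(\beta-N)/2.
\]
Or one of $a_1,\dots,a_N$ is at most $(M^\vee-\beta+1)/2$, and then
\[
A\leq\frac{(N-1)\beta+M^\vee-\beta+1}{2}\leq\frac{(N-1)M^\vee+1}{2}.
\]
In both cases $A\leq NM^\vee/2$. If the second case occurred for $A^+$ or $A^-$, then \eqref{eq:A} would give
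\[
M^\vee-b\geq\frac{M^\vee-1}{2N}-N>\frac rN-N^2,
\]
contradicting \eqref{eq:range}. So the first case occurs twice, and \eqref{eq:A} gives $\beta=b$. \qed

\subsection{Proof of Theorem \ref{thm:block}(2)}
Put $2k=M^\vee-b$. The leading block is the Satake parameter of an unramified theta representation of $\overline{\Sp}_{2r-2k}$. So $\pi_v$ is the spherical subquotient of a representation induced from $\GL_1^k\times\Sp_{2r-2k}$, with that theta representation on the last factor.

Induction adds $2k$ to the first part of a partition and then takes the symplectic collapse \cite{CM}. The excess is monotone for the dominance order, since $\ex(\lam)=\max_{j\geq0}(\lam_1+\dots+\lam_j-jN)$. By (W1)--(W3), every maximal orbit $\lam$ of $\pi$ therefore satisfies
\[
\ex(\lam)\leq2k+E_0\leq r/N-N^2.
\]
By part (1), $\pi$ has a leading block of length $2r-\ex(\lam)+\odd(N)$ at every good place. The length of a leading block is determined by the largest modulus of an eigenvalue. Comparing at the given place, we see that this length is $b$. \qed

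\section{Gelfand--Kirillov Dimension}\label{sec:GK}

We prove Theorem \ref{thm:GK}. The orbit of $\Sp_M$ with partition $\lam$ has codimension $D(\lam)/2$ in $\fg$, where
\[
D(\lam)=\sum_jc_j^2+o(\lam)
\]
and $o(\lam)$ is the number of odd parts \cite[\S6.1]{CM}. Put $a=M/N$. Below, $C$ denotes constants depending only on $N$.

Let $\lam$ be a maximal orbit of a representation $\pi$ that is not of theta type, and let $M>(N+1)^2$. By Theorem \ref{thm:theta}, we have $E=\ex(\lam)>E_0$.

For $j\leq N$, put $x_j=c_j-a$. These numbers are non-increasing and sum to $-E$. By Lemma \ref{lem:rows} they are at most $2N$. Put $u=-x_N\geq0$. The negative $x_j$ have total absolute value at most $E+2N^2$. Hence $u\leq E+2N^2$, and
\[
\sum_{j\leq N}c_j^2=Na^2-2Ea+\sum_{j\leq N}x_j^2\leq Na^2-2Ea+uE+C(E+1).
\]
For the remaining columns,
\[
\sum_{j>N}c_j^2\leq Ec_{N+1}\leq E\min(E,\,a-u).
\]
If $N$ is odd, then $o(\lam)\leq c_1\leq a+2N$. If $N$ is even, then $o(\lam)\leq c_1-c_N+c_{N+1}\leq C(E+1)$. Altogether,
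\[
D(\lam)\leq Na^2+\odd(N)\,a+\min\bigl(-2Ea+C(E+1)^2,\ -Ea+C(E+1)\bigr).
\]

The partition of $\calo_\Theta$ has excess at most $E_0$, and at least $a-C$ of its parts equal $N$. The Cauchy--Schwarz inequality, applied to its first $N$ columns, gives
\[
D(\calo_\Theta)\geq Na^2-2E_0a+\odd(N)\,a-C.
\]
Therefore
\[
D(\calo_\Theta)-D(\lam)\geq\max\bigl(2(E-E_0)a-C(E+1)^2,\ (E-2E_0)a-C(E+1)\bigr).
\]
Take $a$ large in terms of $N$. If $E\leq3$, the first expression is positive. If $E>3$, the second is positive, because $E-2E_0\geq(E+1)/4$. So the orbit $\lam$ has dimension greater than $\dim\calo_\Theta$.

Finally, the residual theta representation lies in the discrete spectrum, and by (W1) and (W2) every orbit supporting it is at most $\calo_\Theta$. Hence $\pi$ does not have least Gelfand--Kirillov dimension. \qed

\end{document}
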